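\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ul}{\underline{\lambda}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ad}{Ad}

\title{Minuscule Shifts and the Quantum Connection\\
of Slices of the Affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
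A sequence of minuscule coweights of a simply-laced group $\G$ defines symplectic
resolutions of slices in the affine Grassmannian. I.~Danilenko showed that their
quantum connection is the trigonometric Knizhnik--Zamolodchikov connection of the
Langlands dual group. We give a short proof of this theorem, including its classical
part. The resolution is not deformed, and no curves in it are classified or counted.
Instead, we apply the shift argument of D.~Maulik and A.~Okounkov to the minuscule
coweights that define the resolution. The proof also supplies a sign in the
K\"ahler parameters that is missing from the original statement.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $\G$ be a simply-laced simple group and $\ul=(\lambda_1,\dots,\lambda_l)$ a
sequence of minuscule coweights. The convolution variety $X=\Gr^{\ul}_\mu$ is a
symplectic resolution of a transversal slice in the affine Grassmannian \cite{KWWY}.
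Stable envelopes \cite{MO} identify its localized equivariant cohomology with the
weight space $V=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_l}[\mu]$ for the dual
group. The main theorem of I.~Danilenko's paper \cite{Da2} says that the quantum
connection then becomes the trigonometric Knizhnik--Zamolodchikov (KZ) connection.
This result is used in knot categorification \cite{Ag} and in the study of Gaudin
algebras \cite{IKR}.

The only proof we know of occupies two papers. Classical multiplication is found in
\cite{Da1}. The quantum corrections are found in \cite{Da2} by the method of
\cite{BMO}: one studies the invariant curves and the Beilinson--Drinfeld deformation
of $X$, moves the reduced virtual class to the walls of the deformation, classifies
the unbroken maps there, and evaluates their multiple covers. The purpose of this
paper is to prove the theorem without any of these steps, and without assuming the
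classical formula.

\subsection{Overview of the main result}

The variety $X$ has natural divisor classes $D_1,\dots,D_l$, with dual K\"ahler
parameters $q_i=q^{e_i}$. Let $M_i^\fD$ be the matrix of quantum multiplication by
$D_i$ in the stable basis of a Weyl chamber $\fD$. Theorem~\ref{ThmMain} states that
\begin{equation}\label{EqMain}
 M_i^{\fD}=\widehat H^i+\hbar\sum_{j\ne i}
 \frac{z_i\Omega^{ij}_{\fD}+z_j\Omega^{ij}_{-\fD}}{z_i-z_j}
 -\hbar\sum_{j\ne i}(\lambda_i,\lambda_j)\frac{z_{\min(i,j)}}{z_i-z_j},
 \qquad z_i=(-1)^{\kappa_i}q_i ,
\end{equation}
in the notation of Section~\ref{SecNotation}. The last sum is a scalar, and a gauge
transformation removes it.

\subsubsection{Three constraints}

We show that both sides of \eqref{EqMain} obey the same three constraints.
\begin{enumerate}
\item They jump in the same way when $\fD$ crosses a wall. This is a computation for
$\PSL_2$, and it makes their difference independent of $\fD$.
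\item For a minuscule cocharacter $\sigma$, a diagonal matrix $z^\sigma$ conjugates
the operator of one chamber into that of another. The Weyl orbit of $\lambda_1$
consists of such cocharacters and spans the Cartan subalgebra, so the difference is
diagonal.
\item Their purely quantum parts kill a vector with no zero coordinate. So the
difference is zero.
\end{enumerate}
The geometric reason for the second constraint is that a section of $\OO_{\PP^1}(1)$
with two zeros vanishes.

\subsubsection{Signs}

Colour the Dynkin diagram by $0$ and $1$ so that adjacent nodes have different
colours. Then $\kappa_i$ in \eqref{EqMain} is the colour of the node of $\lambda_i$.
In \cite{Da2} the theorem is stated with $z_i=q_i$. This agrees with \eqref{EqMain}
when all $\kappa_i$ are equal, and in general after the quantum product is modified by
a sign as in \cite[\S1.2]{MO}. For the unmodified product the sign cannot be dropped:
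Example~\ref{ExSign} checks this directly for $T^*\PP^2$.

\subsubsection{Relation to earlier work}

Maulik and Okounkov introduced the computation of minuscule shift operators in stable
bases, and used it with the unit axiom to find quantum multiplication on quiver
varieties \cite[Chapters 9 and 10]{MO}. Proposition~\ref{PropShift} is a case of their
result, and we include its proof. Related polynomiality statements appear in
\cite{CCCL}. The matching symmetry of the KZ operators underlies the difference
equations of Tarasov and Varchenko \cite{TV}. The reduction to $\PSL_2$ by wall
crossing, and the use of Steinberg correspondences in that case, are ideas from
\cite{Da1}. What we add is that for slices these constraints already determine the
answer, together with two lemmas that account for all signs and scalar terms.

\subsection{Structure}

Section~\ref{SecSlices} collects standard facts on slices and stable envelopes, and
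treats classical multiplication for $\PSL_2$. Section~\ref{SecQuantum} proves the
three constraints on the geometric side. Section~\ref{SecRep} checks them for the KZ
operators and concludes.

\section{Slices of the affine Grassmannian}\label{SecSlices}

\subsection{Representation-theoretic notation}\label{SecNotation}

\begin{itemize}
\item $\G$ is simple, adjoint and simply-laced, with maximal torus $\A$ and Weyl group
$W$. The invariant form $(\ ,\ )$ with $(\alpha,\alpha)=2$ identifies roots with
coroots, and coweights with elements of $H^2_\A(pt)$.
\item $\fC$ is a fixed Weyl chamber. It defines the positive roots and the simple
roots $\alpha_s$. The letter $\fD$ denotes an arbitrary Weyl chamber.
\item $\lambda_1,\dots,\lambda_l$ are dominant minuscule coweights, and $\mu$ is any
weight of $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_l}$. Up to the action of $W$,
this is the same as taking $\mu$ dominant and $\fC$ arbitrary.
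\item The root vectors $e_\alpha\in\mathfrak g^\vee$ satisfy
$[e_\alpha,e_{-\alpha}]=\alpha$. A minuscule representation $V_\lambda$ has the
standard basis $v_\nu$, $\nu\in W\lambda$, in which
$e_{-\alpha_s}v_\nu=v_{\nu-\alpha_s}$ whenever $(\nu,\alpha_s)=1$.
\item $V$ has the basis $v_p=v_{p_1}\otimes\dots\otimes v_{p_l}$, where
$p_i\in W\lambda_i$ and $\sum p_i=\mu$. We extend scalars in $V$ as needed, and put
$H^iv_p=p_i\,v_p$ and $\widehat H^iv_p=\big(p_i+\frac\hbar2(p_i,\mu)\big)v_p$.
\item The Casimir tensor is $\Omega=\Omega_0+\sum_\alpha\Omega_\alpha$, where
$\Omega_\alpha=e_\alpha\otimes e_{-\alpha}$ and $\Omega_0$ acts on
$v_\nu\otimes v_{\nu'}$ by $(\nu,\nu')$. We put
$\Omega_\fD=\frac12\Omega_0+\sum_{\alpha|_\fD>0}\Omega_\alpha$. Superscripts indicate
tensor factors.
\end{itemize}

\subsection{Resolutions of slices}

We recall the basic geometry, for which see \cite{KWWY} and \cite[\S2]{Da1}. The
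torus $\T=\A\times\CC^\times$ acts on $\Gr=\G((t))/\G[[t]]$, the second factor by loop
rotation with weight $\hbar$. Let $\Gr^\nu$ be the $\G[[t]]$-orbit of $t^\nu$, and let
$\Gr_\mu$ be the set of points contracted to $t^\mu$ by loop rotation as
$t\to\infty$. Then
\[
 X=\big\{\,t^0=L_0\xrightarrow{\lambda_1}L_1\xrightarrow{\lambda_2}\dots
 \xrightarrow{\lambda_l}L_l\ \big|\ L_l\in\Gr_\mu\big\},
\]
where the arrows give relative positions. Taking $L_l$ defines a symplectic resolution
$\pi\colon X\to X_0$ of the affine variety
$X_0=\overline{\Gr^{\sum\lambda_i}}\cap\Gr_\mu$. The symplectic form has weight
$\hbar$.

The $\A$-fixed points of $X$ are indexed by the same $p$ as the basis of $V$, by
$L_i=t^{p_1+\dots+p_i}$. Let $\LL_i$ be the pullback of $\OO(1)$ under $L_i$, and put
$D_i=c_1^\T(\LL_i\otimes\LL_{i-1}^{-1})$. These classes span $H^2(X)$, and
$\bigotimes_i\LL_i$ is ample. The weight of $\OO(1)$ at $t^\nu$ is
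$\nu+\frac\hbar2(\nu,\nu)$, so
\begin{equation}\label{EqD}
 D_i|_p=p_i+\hbar(p_i,p_1+\dots+p_{i-1})+\tfrac\hbar2(p_i,p_i).
\end{equation}
Without the condition on $L_l$ we would have an iterated bundle with fibres
$\Gr^{\lambda_i}$, whose tangent weights at $p$ are
\begin{equation}\label{EqTangent}
 \beta+\hbar(\beta,p_1+\dots+p_{i-1}),\qquad 1\le i\le l,\quad
 \beta\text{ a root with }(\beta,p_i)=1 .
\end{equation}
By transversality, the weights of $T_pX$ are obtained by deleting those of
$T_{t^\mu}\Gr^\mu$, which do not depend on $p$. Let $\epsilon_p$ be the product of the
$\A$-weights of $T_pX$ that are negative on $\fC$. Up to a factor independent of $p$,
\begin{equation}\label{EqPol}
 \epsilon_p=h_{p_1}\cdots h_{p_l},\qquad
 h_\nu=\prod_{\beta<0,\ (\beta,\nu)=1}\beta .
\end{equation}

Since $X_0$ is a cone with vertex $t^\mu$, the graded Nakayama lemma gives a closed
equivariant embedding of $X_0$ in its Zariski tangent space $U$ at $t^\mu$. This space
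is a subquotient of $\mathfrak g((t))$, and $t^\mu$ is the only $\A$-fixed point of
$X_0$. Hence
\begin{equation}\label{EqU}
 \text{every $\A$-weight of $U$ is a root or zero, and }X_0\cap U^\A=\{0\}.
\end{equation}
Let $U_\fD\subset U$ be the sum of the weight spaces whose weights are nonnegative on
$\fD$.

\subsection{Stable envelopes}

We use the polarization $\epsilon$ for \emph{all} chambers, and regard the stable
envelope as the map $\Stab_\fD\colon v_p\mapsto\Stab_\fD(p)\in H_\T^{\dim X}(X)$. The
following are general properties of stable envelopes on symplectic resolutions
\cite[Chapter 3]{MO}.
\begin{enumerate}
\item[(S1)] $\Stab_\fD(p)$ is supported on the full attracting set of $p$, hence on
$\pi^{-1}(U_\fD)$. Its restriction to a fixed point $r\neq p$ vanishes unless the
weight of an ample bundle, evaluated on $\fD$, is smaller at $r$ than at $p$.
\item[(S2)] $\Stab_\fD(p)|_r\equiv\delta_{pr}\,\epsilon_p \pmod\hbar$. So $\Stab_\fD$ is
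invertible after localization, and its inverse is regular at $\hbar=0$. A change of
polarization multiplies each $\Stab_\fD(p)$ by a sign.
\item[(S3)] Let $\fD,\fD'$ be adjacent along the wall $\alpha=0$, and let
$\A'=(\ker\alpha)^\circ$. Polarize $X$ and the components $F$ of $X^{\A'}$ by the
weights negative on $\fD$. Then $\Stab_{\fD'}^{-1}\Stab_\fD$ is the direct sum of the
analogous operators for the $F$. (This is the triangle lemma \cite[\S3.6]{MO}: both
envelopes factor through the same envelope for $\A'$.)
\end{enumerate}
We will use a standard consequence several times.

\begin{lemma}\label{LemPoly}
The basis $(-1)^{\dim X/2}\Stab_{-\fD}(p)$ is dual to $\Stab_\fD(p)$. If an operator
$\Theta$ of degree $2k$ is given by an equivariant Borel--Moore class on
$X\times_{X_0}X$, then the entries of $\Stab_\fD^{-1}\Theta\Stab_\fD$ are homogeneous
polynomials of degree $k$ in the equivariant parameters.
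\end{lemma}

\begin{proof}
By (S1) and \eqref{EqU}, the class $\Theta(\Stab_\fD(p))\cup\Stab_{-\fD}(r)$ is
supported on the projective variety $\pi^{-1}(0)$. Its integral is therefore a
polynomial of degree $k$. For $\Theta=1$ it is a number, which (S2) computes at
$\hbar=0$. This gives the first claim, and then the second.
\end{proof}

\subsection{Classical multiplication in rank one}

For any $\G$ define
\[
 B_i^\fD=\widehat H^i+\hbar\sum_{j<i}\Omega_\fD^{ij}-\hbar\sum_{j>i}\Omega_{-\fD}^{ij}.
\]
By \eqref{EqD}, the diagonal entries of $B_i^\fD$ are $D_i|_p$.

\begin{proposition}\label{PropRankOne}
If $\G=\PSL_2$, then $\Stab_\fD^{-1}(D_i\cup)\Stab_\fD=B_i^\fD$ for both chambers
$\fD$.
\end{proposition}

\begin{proof}
Fix $1\le k<l$. Let $P$ exchange the tensor factors $k$ and $k+1$, and write
$Pv_p=v_{p'}$. Let $\iota\colon Y\hookrightarrow X$ be the divisor $L_{k-1}=L_{k+1}$.
Forgetting $L_k$ and $L_{k+1}$ makes $Y$ a $\PP^1$-bundle $\rho$ over the resolved
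slice with $l-2$ steps. Put $\tau=1+\iota_*\rho^*\rho_*\iota^*$.

If $p'=p$, then $p\notin Y$ and $(\tau\gamma)|_p=\gamma|_p$. Otherwise the fibre of
$\rho$ through $p$ joins $p$ to $p'$ and has tangent weight $w=D_k|_p-D_k|_{p'}$ at
$p$. By \eqref{EqTangent} the normal weight of $Y$ is $-w-\hbar$. Localization gives
\begin{equation}\label{EqTau}
 (\tau\gamma)|_p=\gamma|_{p'}-\hbar\,\frac{\gamma|_p-\gamma|_{p'}}{w}.
\end{equation}
By Lemma~\ref{LemPoly} the matrix of $\tau$ in the stable basis is constant, so it can
be computed at $\hbar=0$. In rank one $\epsilon_p$ does not depend on $p$, so this
matrix is $P$.

By \eqref{EqD}, the classes $D_k+D_{k+1}$ and $D_i$, $i\ne k,k+1$, have equal
restrictions to $p$ and $p'$, so they commute with $\tau$. Also
$D_{k+1}|_p=D_k|_{p'}+\hbar(p_k,p_{k+1})$, where $(p_k,p_{k+1})$ is $\frac12$ if $p'=p$
and $-\frac12$ otherwise. With \eqref{EqTau} this gives the degenerate Hecke relations
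\[
 D_{k+1}\tau-\tau D_k=\hbar\,(1-\tau/2)=\tau D_{k+1}-D_k\tau .
\]
The operators $B_i^\fD$ and $P$ satisfy the same relations, because $P$ commutes with
$B_i^\fD$ for $i\neq k,k+1$, and
$B^\fD_{k+1}-PB^\fD_kP=\hbar\,\Omega^{k,k+1}=\hbar(P-\frac12)$. So conjugation by $P$
permutes the differences $\Stab_\fD^{-1}(D_i\cup)\Stab_\fD-B_i^\fD$, and their common
kernel is stable under all permutations of the factors.

Let $p$ be the fixed point whose $\fD$-negative steps all come first. It minimizes the
weight of $\bigotimes\LL_i$, so (S1) gives $D_i\cup\Stab_\fD(p)=D_i|_p\Stab_\fD(p)$.
The off-diagonal terms of $B_i^\fD$ kill $v_p$. Thus the common kernel contains $v_p$,
and the permutations of $v_p$ span $V$.
\end{proof}

\section{Quantum Cohomology}\label{SecQuantum}

\subsection{Preliminaries on quantum cohomology}

For a curve class $d$ put $q^d=\prod_iq_i^{\langle D_i,d\rangle}
=\prod_{k<l}(q_k/q_{k+1})^{\langle c_1(\LL_k),d\rangle}$. Quantum multiplication by
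$D_i$ is the power series in the ratios $q_k/q_{k+1}$ defined by
\[
 \int_X(D_i*\gamma)\,\gamma'=\int_XD_i\,\gamma\,\gamma'
 +\sum_{d\neq0}\langle D_i,d\rangle\,q^d\,\langle\gamma,\gamma'\rangle^X_{0,2,d}.
\]
Since $\A$ preserves the symplectic form, all Gromov--Witten invariants of $X$ of
nonzero degree vanish at $\hbar=0$ \cite{BMO}. Put
\[
 M_i^\fD=\Stab_\fD^{-1}(D_i*)\Stab_\fD,\qquad u=\sum_p\frac{v_p}{\epsilon_p},
\]
and write $M_i^\fD(0)$ for the constant term of the series $M_i^\fD$.

\begin{proposition}\label{PropUnit}
The matrix $(M_i^\fD-H^i)/\hbar$ is independent of the equivariant parameters. The
diagonal entries of $M_i^\fD(0)$ are $D_i|_p$, and
$\big(M_i^\fD-M_i^\fD(0)\big)u=0$.
\end{proposition}

\begin{proof}
Connected complete curves are contracted by $\pi$, and $c_1(X)=0$. So
Lemma~\ref{LemPoly} applies to each coefficient of $D_i*$ with $k=1$. At $\hbar=0$ we
have $M_i^\fD=H^i$ by (S2), which proves the first claim. The second follows from the
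triangularity in (S1). Finally, $D_i*1=D_i$ says that $(M_i^\fD-M_i^\fD(0))/\hbar$
kills $\Stab_\fD^{-1}(1)$, and this vector equals $u$ at $\hbar=0$.
\end{proof}

\subsection{Crossing a wall}

Let $\alpha$ be a root and $i\ne j$. Given $p$, let $r$ be obtained from it by adding
$\alpha$ to $p_i$ and subtracting $\alpha$ from $p_j$. Define
\[
 \Gamma_\alpha^{ij}v_p=(\epsilon_p/\epsilon_r)|_{\alpha=0}\;v_r
\]
if $r$ is a fixed point, and $\Gamma_\alpha^{ij}v_p=0$ otherwise. The next proof shows
that the coefficient is $\pm1$.

\begin{proposition}\label{PropWall}
Let $\fD,\fD'$ be adjacent along the wall $\alpha=0$, with $\alpha$ positive on $\fD$.
Then
\[
 M_i^\fD-M_i^{\fD'}=\hbar\sum_{j\ne i}\big(\Gamma^{ij}_\alpha-\Gamma^{ij}_{-\alpha}\big).
\]
\end{proposition}

\begin{proof}
By (S2), $R=\Stab_{\fD'}^{-1}\Stab_\fD$ has an expansion $1+\hbar R_1+O(\hbar^2)$.
Compare the terms linear in $\hbar$ in $RM_i^\fD=M_i^{\fD'}R$. By
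Proposition~\ref{PropUnit} we obtain the exact formula
\begin{equation}\label{EqJump}
 (M_i^\fD-M_i^{\fD'})_{rp}=\hbar\,(r_i-p_i)\,(R_1)_{rp}.
\end{equation}

Let $\A'=(\ker\alpha)^\circ$. The reduced fixed locus $\Gr^{\A'}$ is the affine
Grassmannian of the centralizer of $\A'$. Each of its components maps isomorphically
onto a component of the Grassmannian of the adjoint quotient $\PSL_2$, compatibly with
loop rotation. The locus $(\Gr^{\lambda_k})^{\A'}$ consists of the isolated points
$t^\nu$ with $(\nu,\alpha)=0$, and the lines joining $t^\nu$ to $t^{\nu-\alpha}$ with
$(\nu,\alpha)=1$. So the component $F$ of $X^{\A'}$ through $p$ is a resolved slice for
$\PSL_2$, with one step for each $k$ such that $(p_k,\alpha)\ne0$. Its fixed points are
the $r$ with $r_k-p_k\in\mathbb Z\alpha$ for all $k$.

Let $\epsilon'$ be the polarization of $X$ in (S3). The $\A'$-weights of the normal
bundle are constant along $F$, so $(\epsilon'_p/\epsilon'_r)|_{\alpha=0}=1$ for
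$r\in F$. Passing from $\epsilon'$ to $\epsilon$ in (S3), we find that $R_{rp}=0$ for
$r\notin F$, and that for $r\in F$ the entry $R_{rp}$ is the sign
$(\epsilon_p/\epsilon_r)|_{\alpha=0}$ times the corresponding entry for $F$. The
factor $r_i-p_i$ is the same for $X$ and for $F$, so by \eqref{EqJump} the jumps for
$X$ and $F$ are related in the same way.

If $(p_i,\alpha)=0$, both sides of the claim therefore kill $v_p$. Otherwise we need
the jump for $F$. By \eqref{EqJump} it equals its constant term, which by
Proposition~\ref{PropRankOne} is
$\hbar\sum_{j\ne i}(\Omega_\alpha^{ij}-\Omega_{-\alpha}^{ij})$. For $\PSL_2$ all
nonzero entries of $\Omega^{ij}_{\pm\alpha}$ equal $1$, and the claim follows.
\end{proof}

\subsection{Minuscule shifts}

We recall the Seidel operator \cite{Se}. A cocharacter $\sigma$ of $\A$ defines an
$X$-bundle
\[
 E=\big(X\times(\CC^2\setminus0)\big)/\CC^\times\to\PP^1,\qquad
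 c\cdot(x,y)=(\sigma(c)x,cy),
\]
with a fibrewise action of $\T$. A fixed point $p$ gives a section $\zeta_p$, along
which a line of weight $w$ induces the bundle $\OO((w,\sigma))$. Choose a fixed point
$o$. Then $q^{\zeta_p-\zeta_o}=\prod_iq_i^{(p_i-o_i,\sigma)}$. Let
$\iota_0,\iota_\infty$ be the inclusions of the fibres over $0$ and $\infty$, and
define $S$ by
\begin{equation}\label{EqSeidel}
 \int_XS(\gamma)\,\gamma'=\sum_{d}q^d\,
 \langle\iota_{0*}\gamma,\iota_{\infty*}\gamma'\rangle^E_{0,2,\zeta_o+d}.
\end{equation}
This is a Laurent series in the $q_k/q_{k+1}$. The $\A$-fixed loci of the moduli
spaces are proper, so the invariants are defined by localization and are regular at
$\hbar=0$. We use two general facts.
\begin{enumerate}
\item[(E1)] $S$ commutes with $D_i*$.
\item[(E2)] At $\hbar=0$ the operator $S$ is diagonal in the fixed point basis. Its
entry at $p$ is $q^{\zeta_p-\zeta_o}\prod_ww^{-(w,\sigma)}$, where $w$ runs over the
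$\A$-weights of $T_pX$.
\end{enumerate}
Both come from the intertwining formula for shift operators \cite[\S8.2]{MO}; see also
\cite[Theorem 3.14 and Remark 3.10]{Ir}, with $k=-\sigma$. That formula says that the
version of $S$ equivariant for rotations of $\PP^1$ is conjugate, by the fundamental
solution of the quantum connection, to an explicit diagonal difference operator.
Setting the rotation parameter to zero gives (E1). At $\hbar=0$ the fundamental
solution is the identity, which gives (E2).

Let $\theta_p$ be the sum of the $\A$-weights of $T_pX$ that are negative on $\fC$. The
weights come in pairs $\pm w$, so the diagonal matrix in (E2) is
\[
 Z_\sigma v_p=(-1)^{(\theta_p,\sigma)}\prod_iq_i^{(p_i-o_i,\sigma)}\,v_p .
\]
Let $\fD_\pm$ be the chamber containing $\eta\pm m\sigma$, where $\eta\in\fC$ and
$m\gg0$.

\begin{proposition}\label{PropShift}
If $\sigma\in W\lambda_1$, then $M_i^{\fD_+}Z_\sigma=Z_\sigma M_i^{\fD_-}$.
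\end{proposition}

\begin{proof}
By (E1) it is enough to show that $\Stab_{\fD_+}^{-1}S\Stab_{\fD_-}=Z_\sigma$. By
Lemma~\ref{LemPoly}, the entries of the left side are given up to sign by
\eqref{EqSeidel} with $\gamma=\Stab_{\fD_-}(p)$ and $\gamma'=\Stab_{-\fD_+}(r)$.

Consider a stable map whose marked points lie in the supports of the two insertions. It
consists of a section and of fibre components, and the latter are contracted by $\pi$.
Project the section to $X_0\subset U$. A coordinate of weight $w$ becomes a section
$\phi$ of $\OO((w,\sigma))$. By (S1), $\phi(0)=0$ if $w$ is negative on $\fD_-$, and
$\phi(\infty)=0$ if $w$ is positive on $\fD_+$. Let $w\ne0$. By \eqref{EqU} it is a
root, so there are three cases.
\begin{itemize}
\item If $(w,\sigma)=-1$, then $\phi$ is a section of $\OO(-1)$.
\item If $(w,\sigma)=0$, then $w$ has the same sign on $\fD_+$ and $\fD_-$, so $\phi$
is a section of $\OO$ with a zero.
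\item If $(w,\sigma)=1$, then $\phi$ is a section of $\OO(1)$ with two zeros.
\end{itemize}
In each case $\phi=0$. Since $X_0\cap U^\A=\{0\}$, the whole stable map lies in the
projective subvariety of $E$ with fibre $\pi^{-1}(0)$.

The integrands thus have proper support, and the invariants are polynomials. The
symplectic form trivializes the vertical canonical bundle of $E$, so the virtual
dimension is $\dim X+2$. This is also the total codimension of the insertions. Hence
the invariants are numbers, and we may set $\hbar=0$. Now (S2) and (E2) give
$Z_\sigma$.
\end{proof}

\section{Representation-Theoretic Reformulation}\label{SecRep}

\subsection{Trigonometric Knizhnik--Zamolodchikov connection}

Recall that $z_i=(-1)^{\kappa_i}q_i$, and put
$\partial_i=z_i\,\partial/\partial z_i=q_i\,\partial/\partial q_i$. The trigonometric
KZ connection is
\[
 \widehat\nabla_i^{KZ,\fD}=\partial_i-K_i^\fD,\qquad
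 K_i^\fD=\widehat H^i+\hbar\sum_{j\ne i}
 \frac{z_i\Omega^{ij}_{\fD}+z_j\Omega^{ij}_{-\fD}}{z_i-z_j},
\]
expanded in the region $|z_1|\ll\dots\ll|z_l|$. We also put
\[
 \psi=-\hbar\sum_{i<j}(\lambda_i,\lambda_j)\ln(1-z_i/z_j),\qquad
 z^\sigma v_p=\prod_iz_i^{(p_i-o_i,\sigma)}v_p .
\]
For $\fD,\fD'$ as in Proposition~\ref{PropWall} and $\sigma,\fD_\pm$ as in
Proposition~\ref{PropShift}, we have
\begin{align}
 K_i^\fD+\partial_i\psi&=B_i^\fD+\hbar\sum_{j\ne i}\frac{z_{\min(i,j)}}{z_i-z_j}
 \big(\Omega^{ij}-(\lambda_i,\lambda_j)\big),\label{EqKZ1}\\
 K_i^\fD-K_i^{\fD'}&=\hbar\sum_{j\ne i}
 \big(\Omega_\alpha^{ij}-\Omega_{-\alpha}^{ij}\big),\label{EqKZ2}\\
 K_i^{\fD_+}z^\sigma&=z^\sigma K_i^{\fD_-}.\label{EqKZ3}
\end{align}
The first identity follows from $\Omega=\Omega_\fD+\Omega_{-\fD}$. For the other two,
note that the coefficient of $\hbar\,\Omega_\beta^{ij}$ in $K_i^\fD$ is $z_i/(z_i-z_j)$
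if $\beta$ is positive on $\fD$, and $z_j/(z_i-z_j)$ otherwise. These differ by $1$,
which gives \eqref{EqKZ2}. Their ratio is $z_i/z_j$, while conjugation by $z^\sigma$
multiplies $\Omega^{ij}_\beta$ by $(z_i/z_j)^{(\beta,\sigma)}$. This gives
\eqref{EqKZ3}.

\subsection{The polarization}

It remains to express $u$, $\Gamma^{ij}_\alpha$ and $Z_\sigma$ in terms of
$\mathfrak g^\vee$. The unipotent element used in the next proof is a familiar one;
see for example \cite{BKK}.

\begin{lemma}\label{LemU}
For all $i\ne j$ and all roots $\alpha$, we have
$\Omega^{ij}u=(\lambda_i,\lambda_j)u$ and $\Gamma_\alpha^{ij}=\Omega_\alpha^{ij}$.
\end{lemma}

\begin{proof}
Exchanging $i$ and $j$, we may treat $\Gamma^{ij}_{-\alpha}$ with $\alpha>0$. Let $a$
be the generic Cartan element, acting on $v_\nu$ by $\nu$, and let
$f=\sum_se_{-\alpha_s}$. Go through the positive roots $\beta\ne\alpha$ in order of
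increasing height, and remove the $e_{-\beta}$-component of $a+f$ by conjugating with
an element $\exp(x\,e_{-\beta})$. Such a step divides only by $\beta$, and otherwise
changes only components of greater height. We obtain
$\Ad(g)(a+f)=a+c\,e_{-\alpha}$, with $g$ and $c$ regular at the generic point of the
wall $\alpha=0$. Thus
\[
 n=\exp(-c\,e_{-\alpha}/\alpha)\,g\qquad\text{satisfies}\qquad\Ad(n)(a+f)=a .
\]

We claim that, for each minuscule $\lambda$,
\begin{equation}\label{EqHook}
 n\,v_\lambda=\sum_{\nu\in W\lambda}v_\nu/h_\nu .
\end{equation}
Let $\xi_\nu\in H^*_\A(\Gr^\lambda)$ be the Schubert class of the $\fC$-attracting cell
of $t^\nu$. Then $\xi_\lambda=1$ and $\xi_\nu|_\nu=h_\nu$. The Chevalley formula for
the minuscule flag variety $\Gr^\lambda$ reads
$c_1^\A(\OO(1))\,\xi_\nu=\nu\,\xi_\nu+\sum_{(\nu,\alpha_s)=1}\xi_{\nu-\alpha_s}$. It
says that the unitriangular matrix $N_{\nu'\nu}=\xi_\nu|_{\nu'}/h_{\nu'}$ satisfies
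$aN=N(a+f)$. So $Nn^{-1}$ is unitriangular and commutes with $a$, which has simple
spectrum on $V_\lambda$. Hence $N=n$, and the column $\nu=\lambda$ is \eqref{EqHook}.

By \eqref{EqPol} and \eqref{EqHook}, $u$ is proportional to the weight $\mu$ component
of $n(v_{\lambda_1}\otimes\dots\otimes v_{\lambda_l})$. The operator $\Omega^{ij}$
preserves weights, commutes with $n$, and acts on the product of highest vectors by
$(\lambda_i,\lambda_j)$. This proves the first statement.

For $\nu\in W\lambda$ with $(\nu,\alpha)=1$, write
$e_{-\alpha}v_\nu=b_\nu v_{\nu-\alpha}$, so that
$e_\alpha v_{\nu-\alpha}=b_\nu^{-1}v_\nu$. The left side of \eqref{EqHook} is
$(1-c\,e_{-\alpha}/\alpha)\,gv_\lambda$, and $gv_\lambda$ is generically regular on the
wall. Comparing the coordinates at $\nu$ and $\nu-\alpha$ gives
\[
 \alpha\,h_\nu/h_{\nu-\alpha}=-c\,b_\nu\qquad\text{on the wall }\alpha=0 .
\]
The left side is nonzero, since $\alpha$ divides $h_{\nu-\alpha}$ but not $h_\nu$. The
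function $c$ depends neither on $\nu$ nor on $\lambda$. So if $r_i=p_i-\alpha$ and
$r_j=p_j+\alpha$, with the other steps unchanged, then
$(\epsilon_p/\epsilon_r)|_{\alpha=0}=b_{p_i}/b_{r_j}$. This is the $(r,p)$ entry of
$\Omega^{ij}_{-\alpha}$.
\end{proof}

\begin{lemma}\label{LemParity}
We have $Z_\sigma=\pm z^\sigma$.
\end{lemma}

\begin{proof}
All congruences are modulo twice the root lattice. Split an element of the root lattice
as $\gamma=\gamma^{(0)}+\gamma^{(1)}$ according to the colours of the simple roots. Let
$\lambda$ be minuscule of colour $\kappa$. For $\nu\in W\lambda$ put
$\gamma=\lambda-\nu$, and let $\theta(\nu)$ be the sum of the roots in the product
$h_\nu$. We show by descending induction on $\nu$ that
$\theta(\nu)\equiv\gamma^{(\kappa)}$. Both sides vanish for $\nu=\lambda$.

Let $(\nu,\alpha_s)=1$. The factors of $h_{\nu-\alpha_s}$ are $-\alpha_s$ and the
reflections of the factors of $h_\nu$, so
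\[
 \theta(\nu-\alpha_s)=\theta(\nu)-\big(1+(\theta(\nu),\alpha_s)\big)\alpha_s .
\]
If $s$ has colour $\kappa$, then $(\gamma^{(\kappa)},\alpha_s)$ is even, and both sides
of the congruence change by $\alpha_s$. Otherwise $(\gamma^{(\kappa)},\alpha_s)$ has
the parity of $(\gamma,\alpha_s)=-1$, and neither side changes.

Now $\gamma^{(\kappa)}\equiv\gamma^{(0)}+\kappa\gamma$, and
$\sum_i(\lambda_i-p_i)^{(0)}$ is independent of $p$. Hence
$\theta_p-\theta_o\equiv\sum_i\kappa_i(p_i-o_i)$, which is the statement.
\end{proof}

\subsection{Identification}

The quantum connection is $\nabla_i^Q=\partial_i-D_i*$. Its gauge transform is
$\widehat\nabla_i^Q=e^{-\psi}\nabla_i^Qe^{\psi}=\nabla_i^Q+(\partial_i\psi)$.

\begin{theorem}\label{ThmMain}
Let $\G$ be simply-laced and $\lambda_1,\dots,\lambda_l$ minuscule. For every chamber
$\fD$ we have $M_i^\fD=K_i^\fD+\partial_i\psi$, which is formula \eqref{EqMain}. In
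particular, the map $v_p\mapsto\Stab_\fC(p)$ identifies the trigonometric KZ connection
with the quantum connection of $\Gr^{\ul}_\mu$:
\[
 \widehat\nabla_i^Q\circ\Stab_\fC=\Stab_\fC\circ\widehat\nabla_i^{KZ,\fC},
 \qquad 1\le i\le l .
\]
\end{theorem}

\begin{proof}
Put $\Delta=M_i^\fD-K_i^\fD-\partial_i\psi$. By Proposition~\ref{PropWall},
Lemma~\ref{LemU} and \eqref{EqKZ2}, $\Delta$ does not depend on $\fD$.

By Proposition~\ref{PropShift}, Lemma~\ref{LemParity} and \eqref{EqKZ3}, $\Delta$ then
commutes with $z^\sigma$ for every $\sigma\in W\lambda_1$. This orbit spans the Lie
algebra of $\A$. So for $p\ne r$ some $z^\sigma$ has different entries at $p$ and $r$,
which forces $\Delta_{rp}=0$. Thus $\Delta$ is diagonal.

By \eqref{EqKZ1} the constant term of $\Delta$ is $M_i^\fD(0)-B_i^\fD$. Both matrices
have diagonal entries $D_i|_p$, so this term is zero. Now Proposition~\ref{PropUnit},
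Lemma~\ref{LemU} and \eqref{EqKZ1} give $\Delta u=0$. No coordinate of $u$ vanishes,
so $\Delta=0$.
\end{proof}

\begin{example}\label{ExSign}
We check the sign in $z_i=(-1)^{\kappa_i}q_i$ independently of the proof. For
$\G=\PSL_m$, $\ul=(\omega_1,\omega_{m-1})$ and $\mu=0$, we have $X=T^*\PP^{m-1}$. The
space of two-pointed stable maps of degree one maps birationally onto
$\PP^{m-1}\times\PP^{m-1}$, and its obstruction bundle is a trivial line of weight
$-\hbar$. So the coefficient of $q_1/q_2$ in $D_1*$ is the operator
$\gamma\mapsto-\hbar\,[\PP^{m-1}]\int_{\PP^{m-1}}\gamma$, whose trace is
$(-1)^mm\hbar$. The coefficient of $z_1/z_2$ in \eqref{EqKZ1} for $i=1$ is
$-\hbar(\Omega^{12}-1/m)$, whose trace on $V$ is $m\hbar$. Hence
$z_1/z_2=(-1)^mq_1/q_2$, whatever basis is used. This agrees with
\cite[Theorem 4.2]{MS}.

In \cite[\S3.3.3]{Da2} the sign is lost in the assertion that a half of the tangent
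bundle has even degree on an invariant curve. On a line in $T^*\PP^2$ the tangent
bundle is $\OO(2)\oplus\OO(1)\oplus\OO(-1)\oplus\OO(-2)$, and that degree is odd.
\end{example}

\end{document}
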